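# Four-Dimensional Projectors and $\gamma_5$ to All Orders in QCD for Higgs Production Associated with a Vector Boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend to all loop orders the two-loop observation, made for $b\bar b\to ZH$, that four-dimensional projectors combined with a non-anticommuting $\gamma_5$ give the correct finite remainders. Using the standard ultraviolet renormalisation and infrared factorisation of QCD, we prove it for any number of partons and external currents. For non-anomalous diagrams we also prove that these remainders equal those obtained with an anticommuting $\gamma_5$. The proof is a polynomial continuation in the number of directions with which $\gamma_5$ anticommutes. It expresses Larin's finite renormalisation constants through ultraviolet poles of the same loop order. It also fixes, to all orders and for any number of Higgs bosons, the additional non-singlet counterterm of the Higgs effective theory, so far known only in its first two orders. Finally, the $D$-dimensional axial $b\bar b\to ZH$ amplitude is shown to have eight form factors at every loop order.

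## 1. Introduction and Setup

Precise predictions for $VH$ production require multiloop amplitudes with an axial coupling in dimensional regularisation. Our reference process is

$$b(p_1)+\bar b(p_2)\to Z(q_1)+H(q_2), \tag{1.1}$$

at first order in the Yukawa coupling of a massless $b$ quark, with $s=(p_1+p_2)^2$, $t=(p_1-q_1)^2$ and $u=(p_2-q_1)^2$.

Ahmed, Ajjath, Chen, Dhani, Mukherjee and Ravindran [1] computed its two-loop QCD amplitude. They found that four-dimensional projectors yield the correct finite remainder, although the underlying basis is incomplete in $D$ dimensions, and they conjectured that this is general. They did not obtain an all-order decomposition of the axial amplitude. Ref. [2] showed that at two loops the non-anomalous part agrees with an anticommuting-$\gamma_5$ calculation. It also found that the agreement fails in the Higgs effective theory unless a four-point counterterm is added, and fixed the first two orders of that counterterm from Ward identities.

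Chen [3] explained why a finite remainder should not depend on the treatment of external states. Peraro and Tancredi [4] constructed minimal $D$-dependent projectors, which were applied to axial couplings in [5]. The use of an anticommuting $\gamma_5$ on open lines and in even traces is long-standing [6], and Trueman [7] related it to the 't Hooft–Veltman definition by a finite renormalisation of the currents. For on-shell multiloop amplitudes the agreement has been checked process by process [2, 8]. Our method starts from the observation of Broadhurst and Grozin [9] that a current vertex depends polynomially on the rank of its Dirac matrix. Gracey [10] computed the corresponding anomalous dimension to three loops.

We obtain the following results, each at every loop order.

1. Four-dimensional projectors give the correct finite remainders, whatever fixed order is used to contract the Levi-Civita tensors. This completes the argument of [3].
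2. The axial amplitude of (1.1) has a complete $D$-dimensional basis of eight structures.
3. For non-anomalous diagrams, the finite remainders in Larin's scheme equal those with an anticommuting $\gamma_5$, for any number of partons and currents. The finite constants are given by (4.6) and (4.9).
4. The non-singlet counterterm of the effective theory is given in closed form by (6.2) and (6.4).

The continuation behind results 3 and 4, and the formulae it produces, are to our knowledge new.

We set $D=4-2\epsilon$ and $a=\alpha_s/4\pi$. We consider connected QCD amplitudes with at least two external partons, at generic fixed-angle kinematics and with four-dimensional external momenta. Quarks may be massive. Any number of massive or off-shell colour-singlet bosons, called *sources*, couple to vector, axial, scalar or pseudoscalar bilinears. They do not propagate in loops. Axial and pseudoscalar vertices are called *chiral*. A diagram is *anomalous* if some closed quark loop carries an odd number of chiral vertices.

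Let $\Gamma_{(n)}$ be the antisymmetrised product of $n$ Dirac matrices. The chiral vertices are

$$\gamma^\mu\gamma_5\to\frac{i}{3!}\,\varepsilon^{\mu\nu\rho\sigma}\,\Gamma_{(3)\nu\rho\sigma},\qquad \gamma_5\to\frac{i}{4!}\,\varepsilon^{\mu\nu\rho\sigma}\,\Gamma_{(4)\mu\nu\rho\sigma}, \tag{1.2}$$

with signs chosen so that these are identities in four dimensions. We compare three schemes.

- In the **HV** scheme [11], $\varepsilon$ and the external states are four-dimensional.
- In **Larin's** scheme [12], as used in [1], a product of two $\varepsilon$ tensors is replaced by a determinant of $D$-dimensional metrics.
- In the **AC** scheme, each $\gamma_5$ is anticommuted to the end of an open line or cancelled against another. We use it only for non-anomalous diagrams.

Two standard properties of QCD are taken as input. They are stated as (U) in section 3 and (I) in section 5.

## 2. Prescription of Projectors

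### 2.1 Projectors for General Amplitudes

Remove the $\varepsilon$ tensors from the vertices (1.2). Attach the factors $\not\!p\pm m$ to the ends of each open quark line, and a physical polarisation sum to each external gluon. We call the resulting $D$-dimensional covariant tensor the *stripped amplitude*. After loop integration it is, at each order, a finite sum

$$\mathcal A=\sum_\alpha f_\alpha(\epsilon)\,T_\alpha . \tag{2.1}$$

Each $T_\alpha$ is a product of metrics, external momenta and Dirac chains, possibly with indices contracted between chains. The $T_\alpha$ need not be independent. We call a tensor *finite* if it has a representation (2.1) in which no $f_\alpha$ has a pole at $\epsilon=0$.

A *projection rule* $\Pi$ acts in three steps.

1. Multiply by the removed $\varepsilon$ tensors and by a projector. The projector is built from four-dimensional vectors, metrics, Dirac matrices and $\varepsilon$ tensors, with coefficients regular at $D=4$.
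2. Eliminate the $\varepsilon$ tensors in pairs, in an order fixed once for all diagrams and counterterms. At most one remains, contracted with four-dimensional vectors.
3. Evaluate all traces and contractions in $D$ dimensions, with $\mathrm{Tr}\,1=4$.

Different pairings give different results for $D\ne4$ [13]. However, steps 2 and 3 use only the Clifford relation, the trace recursion, the determinant formula and $g^\mu{}_\mu=D$. They introduce only polynomials in $D$, and at $D=4$ each of them is a true identity of four-dimensional algebra. Hence $\Pi(T_\alpha)$ is regular at $D=4$, where it takes the strictly four-dimensional value $\Pi_4(T_\alpha)$. For a finite tensor this gives

$$\lim_{\epsilon\to0}\Pi(\mathcal A)=\Pi_4\big(\mathcal A^{(4)}\big),\qquad \mathcal A^{(4)}\equiv\sum_\alpha f_\alpha(0)\,T_\alpha\big|_{\text{four dim.}} \tag{2.2}$$

An HV helicity amplitude is a special case. There each $\varepsilon$ is written out in four physical basis vectors. Each open line $\bar u'Su$ is evaluated as $\mathrm{Tr}[S\Lambda]$, where $\Lambda=u\bar u'$ is expanded in products of four-dimensional Dirac matrices.

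### 2.2 A Complete Basis for the Axial $b\bar bZH$ Amplitude

Let $E$ be the span of $p_1,p_2,q_1$. Let $\ell$ be the part of $q_1$ orthogonal to $p_1$ and $p_2$, so that $\ell^2=(m_z^2m_h^2-tu)/s\neq0$. Denote by $\gamma_\perp$ the Dirac matrices in the $D-3$ directions orthogonal to $E$. To all orders, and including the anomalous diagrams, the stripped axial amplitude has the form

$$\mathcal A^{\nu\rho\sigma}=X_0^{\nu\rho\sigma}\,\bar vu+X_1^{[\nu\rho}\,\bar v\not\!\ell\,\gamma_\perp^{\sigma]}u+X_2^{[\nu}\,\bar v\,\gamma_\perp^\rho\gamma_\perp^{\sigma]}u+X_3\,\bar v\not\!\ell\,\gamma_\perp^{[\nu}\gamma_\perp^\rho\gamma_\perp^{\sigma]}u . \tag{2.3}$$

Here $X_j$ is an antisymmetric tensor of rank $3-j$ on $E$. There are thus $1+3+3+1=8$ form factors.

To derive (2.3), note that a massless loop carrying the Yukawa vertex has an odd number of Dirac matrices and vanishes. The Yukawa vertex therefore lies on the open line, which then has an even number of Dirac matrices. After integration, expand each of them in $\not\!p_1,\not\!p_2,\not\!\ell$ and $\gamma_\perp$. The Dirac equations remove $\not\!p_1$ and $\not\!p_2$, and the Clifford relation removes contracted pairs of $\gamma_\perp$. A transverse metric with two free indices drops out by antisymmetry. What remains is an antisymmetrised product of $j\le3$ matrices $\gamma_\perp$, with one factor $\not\!\ell$ exactly when $j$ is odd.

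Terms with different $j$ are orthogonal under the $D$-dimensional spin sum. The Gram matrix of the $j$-th block is a non-singular kinematic matrix times $\prod_{i=0}^{j-1}(D-3-i)$. The eight structures are therefore independent for generic $D$. The four with $j=0,1$ are physical and the four with $j=2,3$ are evanescent.

## 3. UV Renormalisation

We use the following standard facts [9–12, 14].

**(U)** Counterterms are local, covariant and bounded by power counting. They are gauge invariant, up to BRST-exact terms and field redefinitions, which do not affect on-shell amplitudes. In particular, for each integer $n\ge0$, all components of a flavour non-singlet current $\bar\psi\Gamma_{(n)}\psi$ are renormalised by one mass-independent $\overline{\rm MS}$ constant $Z_{(n)}(a,\epsilon)$. The values $Z_{(1)}=1$ and $Z_{(0)}=Z_m$ apply to singlet currents too.

Several sources require no additional counterterm. A source has dimension one, so such a counterterm would contain a gauge-invariant operator of dimension at most two. The only one is the identity, which does not contribute when there are external partons.

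Larin's scheme multiplies the non-singlet axial and pseudoscalar currents by further finite constants $Z_{5,A}$ and $Z_{5,P}$. They are defined by requiring that, at $\epsilon=0$, the renormalised massless quark vertices equal the vector and scalar vertices times $\gamma_5$. The singlet axial current has its own constants [12].

It is useful to sort the diagrams into *classes*. A class specifies which external quarks are joined, the ordered list of sources on each open line, and the cyclic lists of sources on closed loops.

Each non-anomalous class can be treated as an amplitude in its own right. To see this, take $K$ copies of every flavour. Cut the quark lines of the class at the sources and give each segment a different copy label. Let each source connect only the two labels adjacent to it. For large $K$, the amplitude of this theory is exactly the chosen class, with a factor $K$ for each source-free loop. No loop carries a chiral vertex alone, so all chiral sources are off-diagonal in the labels and are non-singlet. At fixed order, the amplitude and its UV and IR factors are polynomials in $K$. A cancellation of poles for all large $K$ therefore also holds at $K=1$.

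## 4. Computation of the Amplitudes

### 4.1 A Family of Chirality Matrices

Let $k\geq0$ be even. Choose $k$ orthonormal vectors $e_i$ orthogonal to physical space-time, and define

$$\omega=c_k\not\!e_1\cdots\not\!e_k,\qquad \gamma_*=\gamma_5\,\omega . \tag{4.1}$$

Here $\gamma_5$ is the HV matrix and the phase $c_k$ is chosen so that $\omega^2=1$. The matrix $\omega$ commutes with all four-dimensional Dirac matrices. The matrix $\gamma_*$ squares to one, anticommutes with $4+k$ directions, and commutes with the others. If $P$ projects onto those other directions, then

$$\gamma_*\gamma^\alpha=\big(-\gamma^\alpha+2P^\alpha{}_\beta\gamma^\beta\big)\gamma_*,\qquad \delta\equiv\mathrm{tr}\,P=-2\epsilon-k . \tag{4.2}$$

In a non-anomalous class, replace $\gamma_5$ by $\gamma_*$ in every chiral vertex. Close an open line carrying $r$ chiral vertices with $\Lambda\omega^r$ instead of $\Lambda$. For $k=0$ this is the HV amplitude. For general $k$, the vertices $\gamma^\mu\gamma_*$ (with physical $\mu$) and $\gamma_*$ are components of $\Gamma_{(3+k)}$ and $\Gamma_{(4+k)}$. Each member of the family is thus an ordinary dimensionally regularised amplitude, to which (U) applies.

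**Polynomiality.** *At each order, and before the currents are renormalised, this amplitude is a polynomial $A(\epsilon,\delta)$ in $\delta$. Its coefficients are Laurent series in $\epsilon$ independent of $k$. Its value at $\delta=0$ is the AC amplitude.*

To prove this, perform the tensor integrals first. They give metrics and external momenta, with coefficients independent of $k$. Next use (4.2) to move every $\gamma_*$ to the end of its line. In a closed loop they cancel in pairs. On an open line they combine as $\gamma_*^r\Lambda\omega^r=\gamma_5^r\Lambda$, which is a four-dimensional matrix.

Now $k$ enters only through $P$. Evaluating the traces leaves chains of contracted tensors $g$ and $P$. A chain containing $P$ either ends on a physical vector and vanishes, or closes and gives $\delta$. The result is a polynomial in $\delta$, whose degree is bounded by the number of Dirac matrices. Every non-zero term containing $P$ has a factor $\delta$. Setting $\delta=0$ is therefore the same as setting $P=0$ in (4.2), which is the AC rule.

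The two schemes are thus two values of one polynomial:

$$A^{\rm HV}=A\big|_{k=0},\qquad A^{\rm AC}=A\big|_{k=-2\epsilon}. \tag{4.3}$$

They are connected by an elementary fact.

**Interpolation.** *Let $R(\epsilon,k)=\sum_{j=0}^Jr_j(\epsilon)k^j$ have Laurent coefficients. If $R$ has no pole at $\epsilon=0$ for every even $k\ge0$, then*

$$R(\epsilon,-2\epsilon)=R(\epsilon,0)+O(\epsilon). \tag{4.4}$$

Indeed, inverting the Vandermonde matrix for $k=0,2,\dots,2J$ expresses each $r_j$ as a rational linear combination of pole-free series. Every term with $j\ge1$ is then $O(\epsilon)$ at $k=-2\epsilon$.

### 4.2 The Finite Renormalisation Constants

Apply the construction to the massless off-shell axial quark vertex at Euclidean momenta, which has no IR divergences. Include the coupling and quark-field renormalisation, and normalise $\Lambda$ so that the result is $V(\epsilon,\delta)=1+O(a)$.

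The $L$-loop coefficient of $Z_{(3+k)}$ is minus the pole part of a sum of products of lower-order coefficients with coefficients of $V(\epsilon,-2\epsilon-k)$. By induction it is a polynomial in $k$. The pseudoscalar vertex gives the same statement for $Z_{(4+k)}$. We can therefore substitute $k=-2\epsilon$ and define

$$\zeta_A(a,\epsilon)=Z_{(3-2\epsilon)},\qquad \zeta_P(a,\epsilon)=Z_{(4-2\epsilon)}/Z_{(0)} . \tag{4.5}$$

By (U), $Z_{(3+k)}V$ is finite for all even $k\geq0$. Then (4.4) gives

$$\zeta_A\,V(\epsilon,0)=Z_{(3)}V(\epsilon,-2\epsilon)+O(\epsilon).$$

The AC vertex $V(\epsilon,0)$ is the vector vertex times $\gamma_5$. It is finite and starts with $1$, so $\zeta_A$ is finite. The right-hand side is the $\overline{\rm MS}$ HV vertex, which by (2.2) has the same limit as Larin's. The pseudoscalar case is identical, with $Z_{(0)}$ renormalising the AC vertex. Comparison with the definition in section 3 gives

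$$Z_{5,A}=\lim_{\epsilon\to0}\frac1{Z_{(3-2\epsilon)}},\qquad Z_{5,P}=\lim_{\epsilon\to0}\frac{Z_{(0)}}{Z_{(4-2\epsilon)}} . \tag{4.6}$$

At one loop, $Z_{(n)}=1-aC_F(n-1)(n-3)/\epsilon$, and (4.6) gives the familiar $1-4C_Fa$ and $1-8C_Fa$.

To express (4.6) through anomalous dimensions, write $\mu^2da/d\mu^2=-a(\epsilon+b)$ with $b=\beta_0a+\beta_1a^2+\cdots$, and define

$$\eta_n(a)=(\epsilon+b)\,a\partial_a\ln Z_{(n)} . \tag{4.7}$$

This is the $\epsilon$-independent anomalous dimension called $\gamma_{(n)}$ in [10]. At each order, (4.7) is a polynomial identity in $n$, separately for the odd and even families. It thus holds at $n=3-2\epsilon$, where it reads $\eta_{3-2\epsilon}=(\epsilon+b)\,a\partial_a\ln\zeta_A$.

Since $\zeta_A$ is finite, both sides are formal power series in $a$ and $\epsilon$. We may set $\epsilon=-b(a)$ or $\epsilon=0$, and obtain respectively

$$\eta_{3+2b(a)}(a)=0,\qquad \eta_3=-b\,a\partial_a\ln Z_{5,A}. \tag{4.8}$$

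The second relation is known [9, 12]. On its own it needs $L+1$ loops to determine the $L$-loop constant. Subtracting it from the first removes this loss of an order:

$$a\partial_a\ln Z_{5,A}=\sum_{j\ge1}\frac{2^j\,b^{\,j-1}}{j!}\,\partial_n^j\eta_n\Big|_{n=3}. \tag{4.9}$$

The same steps give $\eta_{4+2b}=\eta_0$, and (4.9) at $n=4$ for $Z_{5,P}$. The $L$-loop finite constants thus follow from $L$-loop UV poles alone.

Published results provide a non-trivial test. Write $\eta_n=\sum_l a^l\eta^{[l]}$, and let primes denote derivatives at $n=3$. Eq. (6) of [10], with $T_F=1/2$, gives

$$\begin{aligned}
\eta^{[1]\prime}&=\eta^{[1]\prime\prime}=-2C_F,\\
\eta^{[2]\prime}&=C_F\big(14C_F-\tfrac{41}9C_A-\tfrac{10}9n_f\big),\qquad
\eta^{[2]\prime\prime}=C_F\big(-6C_F-\tfrac{35}9C_A+\tfrac29n_f\big),\\
\eta^{[3]\prime}&=C_F\Big[(144\zeta_3-85)C_F^2+\big(\tfrac{2473}9-240\zeta_3\big)C_AC_F+\big(84\zeta_3-\tfrac{4447}{54}\big)C_A^2\\
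&\qquad+\big(16\zeta_3-\tfrac{94}{27}\big)C_An_f-\big(16\zeta_3+\tfrac{91}9\big)C_Fn_f+\tfrac{10}9n_f^2\Big].
\end{aligned}$$

The first three coefficients of (4.9) are

$$2\eta^{[1]\prime},\qquad 2\eta^{[2]\prime}+2\beta_0\eta^{[1]\prime\prime},\qquad 2\eta^{[3]\prime}+2\beta_0\eta^{[2]\prime\prime}+2\beta_1\eta^{[1]\prime\prime}.$$

With $\beta_0=\frac{11}3C_A-\frac23n_f$ and $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$, this yields

$$a\partial_a\ln Z_{5,A}=-4C_Fa\,\big(1+c_1a+c_2a^2+\cdots\big), \tag{4.10}$$

$$\begin{aligned}
c_1&=\tfrac{107}{18}C_A-7C_F-\tfrac19n_f,\\
c_2&=\big(\tfrac{2147}{36}-42\zeta_3\big)C_A^2+\big(120\zeta_3-\tfrac{2275}{18}\big)C_AC_F+\big(\tfrac{85}2-72\zeta_3\big)C_F^2\\
&\quad-\big(\tfrac{89}{27}+8\zeta_3\big)C_An_f+\big(\tfrac{19}{18}+8\zeta_3\big)C_Fn_f-\tfrac{13}{27}n_f^2 .
\end{aligned}$$

This agrees in every colour factor with the three-loop constant that Larin and Vermaseren [12] obtained from finite parts of vertex diagrams.

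## 5. IR Factorisation and RS Independent Finite Remainders

Our second input is infrared factorisation in conventional dimensional regularisation [15].

**(I)** Let $\mathcal A$ be a UV renormalised on-shell amplitude with insertions of local gauge-invariant operators, at the kinematics of section 1. There is a matrix $\mathbf Z_{\rm IR}=1+O(a)$ such that $\mathcal R=\mathbf Z_{\rm IR}^{-1}\mathcal A$ is a finite tensor. It acts only on colour and depends only on the external partons, not on the inserted operators.

**Independence of the projectors.** *Let $B_i$ be a basis of spin structures that is complete in four dimensions. Let $\Pi_i$ be projection rules whose projectors are dual to it at $D=4$. Apply them to the bare diagrams, anomalous ones included, and then renormalise and subtract. The resulting finite form factors $F_i$ are such that $\sum_iF_iB_i$ is the HV finite remainder.*

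The UV factors and $\mathbf Z_{\rm IR}$ carry no Lorentz or spinor indices, so they commute with $\Pi_i$. Hence $F_i=\lim_{\epsilon\to0}\Pi_i(\mathcal R)$. By (I) and (2.2), this is the $i$-th form factor of the four-dimensional amplitude $\mathcal R^{(4)}$. Applied to the HV rule, the same equation shows that the HV finite remainders are the helicity components of $\mathcal R^{(4)}$. This proves the conjecture of [1] for the amplitudes of section 1.

**Independence of the $\gamma_5$ scheme.** *For every non-anomalous class and every helicity configuration,*

$$\lim_{\epsilon\to0}R^{\rm Larin}=\lim_{\epsilon\to0}R^{\rm HV}=\lim_{\epsilon\to0}R^{\rm AC}. \tag{5.1}$$

*The first two include $Z_{5,A}$ and $Z_{5,P}$. In the third, axial and pseudoscalar vertices are renormalised like vector and scalar ones.*

The first equality has just been shown. For the second, let the class have $r_A$ axial, $r_P$ pseudoscalar and $r_S$ scalar vertices, and define

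$$R(\epsilon,k)=\mathbf Z_{\rm IR}^{-1}\left(\frac{Z_{(3+k)}}{\zeta_A}\right)^{r_A}\left(\frac{Z_{(4+k)}}{\zeta_P}\right)^{r_P}Z_{(0)}^{\,r_S}\;A(\epsilon,-2\epsilon-k). \tag{5.2}$$

By section 4 this is a polynomial in $k$ at each order. For even $k\ge0$ it is a component of an $\overline{\rm MS}$-renormalised, IR-subtracted amplitude, multiplied by the finite factors $\zeta_{A}^{-r_A}\zeta_P^{-r_P}$. It is therefore finite, by (U) and (I).

At $k=0$ its limit is that of $R^{\rm HV}$, by (4.6). At $k=-2\epsilon$ the two brackets equal $1$ and $Z_{(0)}$, and $A$ is the AC amplitude, so (5.2) is exactly $R^{\rm AC}$. Eq. (4.4) now gives (5.1), and shows at the same time that $R^{\rm AC}$ is finite.

For the process (1.1), the non-anomalous axial diagrams form two classes. We write $X=ZH$ if the Yukawa vertex lies between the $Z$ vertex and $u(p_1)$, and $X=HZ$ otherwise. Let $\mathcal V_X^\mu(\delta)$ be the vector amplitude of class $X$, with each Dirac matrix between the $Z$ vertex and $u(p_1)$ replaced by $\gamma^\alpha-2P^\alpha{}_\beta\gamma^\beta$. As in section 4.1, it is a polynomial in $\delta=\mathrm{tr}\,P$.

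The number of replaced matrices is even for $HZ$ and odd for $ZH$, so we set $\sigma_{HZ}=1$ and $\sigma_{ZH}=-1$. Moving $\gamma_5$, or $\not\!e_1\not\!e_2$, to the end of the line gives the following amplitudes, exactly in $\epsilon$:

$$\begin{aligned}
\text{vertex }\gamma^\mu:&\quad \mathcal V_X^\mu(0),\\
\text{HV vertex }\gamma^\mu\gamma_5:&\quad \sigma_X\,\mathcal V_X^\mu(-2\epsilon)\,\gamma_5,\\
\text{vertex }\gamma^\mu\!\not\!e_1\!\not\!e_2:&\quad \mathcal V_X^\mu(2)\not\!e_1\!\not\!e_2 .
\end{aligned} \tag{5.3}$$

The second line contains the four physical form factors of (2.3), and the third the four evanescent ones. The vector amplitude and the whole $D$-dimensional axial amplitude of a class are thus values of a single polynomial.

Finally, take the vector basis $\{p_1^\mu,\,p_2^\mu,\,q_1^\mu,\,\gamma^\mu\!\not\!q_1\}$, and multiply it on the right by $\gamma_5$ for the axial part. Then (5.1) gives

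$$F^{\rm fin}_{i,\,axi(ns)}=F^{\rm fin}_{i,HZ}-F^{\rm fin}_{i,ZH} \tag{5.4}$$

at every loop order. The left-hand side is computed as in [1], and the right-hand side contains only vector form factors. Ref. [2] verified this through two loops.

## 6. $ZH$ Amplitudes in the Higgs Effective Theory

We now take massless quarks and add the interaction $-\frac14h(x)\,G^a_{\mu\nu}G^{a\mu\nu}$. The dimensionless source $h$ is a power series in $H/v$ that contains the Wilson coefficients. Since $h$ has dimension zero, the argument of section 3 no longer excludes counterterms with several sources.

After a rescaling of the gluon field, the interaction amounts to a local coupling [16],

$$a(x)=\frac{a}{1+h(x)} . \tag{6.1}$$

By (U), each counterterm is a gauge-invariant operator multiplied by a function of $h$ and its derivatives. Field-dependent operators have dimension at least three, which leaves no room for a derivative of $h$ next to a bilinear source. Without such a source, the only candidate is $\partial_\mu f(h)\,\bar\psi\gamma^\mu\psi$, and charge conjugation forbids it.

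All counterterms are therefore determined by constant $h$, for which the theory is QCD with a shifted coupling. In other words, they are the QCD counterterms evaluated at $a(x)$. At first order in $h$ this gives the usual renormalisation factor of $G^2$, namely $\epsilon/(\epsilon+b)$ [17].

The proof of (5.1) now carries over. The new vertices are purely gluonic and do not affect polynomiality. We attach the factors in (5.2) to the sources, evaluate them at $a(x)$, and expand in $h$. The factors $1/\zeta_{A,P}(a(x),\epsilon)$ remain finite, so $R(\epsilon,k)$ is finite for all even $k\ge0$. At $k=-2\epsilon$ it is again exactly the AC remainder. Hence, *to all orders and for any number of Higgs bosons, Larin's scheme reproduces the AC finite remainders of the non-anomalous diagrams if the axial coupling is*

$$\mathcal L=-g_A\,Z_\mu(x)\;Z_{5,A}\big(a(x)\big)\,Z_{(3)}\big(a(x),\epsilon\big)\;\hat J_5^\mu(x), \tag{6.2}$$

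where $\hat J_5^\mu$ is the bare current. The choice is unique up to $O(\epsilon)$ terms in the finite factor. Any other change, at the lowest order in $a$ and $h$ where it occurs, adds a non-zero contact term to $q\bar q\to Z+j\,H$.

For one Higgs boson we need the derivative of this factor. Eqs. (4.7) and (4.8) give

$$a\partial_a\ln\big(Z_{5,A}Z_{(3)}\big)=\frac{\epsilon}{\epsilon+b}\;a\partial_a\ln Z_{5,A}. \tag{6.3}$$

Following [2], write the term linear in $h$ as $g_A\,h\,(-4C_Fa)\,Z^h_{5,ns}\,Z_\mu[J_5^\mu]$, where $[J_5^\mu]$ is Larin's renormalised current. Then

$$Z^h_{5,ns}=\frac{\epsilon}{\epsilon+b(a)}\;\frac{\partial_a\ln Z_{5,A}}{-4C_F}. \tag{6.4}$$

With (4.10), its expansion is

$$Z^h_{5,ns}=1+a\Big(c_1-\frac{\beta_0}{\epsilon}\Big)+a^2\Big(c_2-\frac{\beta_1+\beta_0c_1}{\epsilon}+\frac{\beta_0^2}{\epsilon^2}\Big)+O(a^3). \tag{6.5}$$

The terms through $O(a)$ coincide with those extracted from the explicit two-loop amplitude in [2]. The $O(a^2)$ term, needed for the three-loop amplitude, is new. The $O(a^3)$ term follows by inserting the four-loop $Z_{5,A}$ of [18] into (6.4).

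For the singlet current, power counting fixes the poles in the same way. There is no AC amplitude to compare with, so the finite part needs a normalisation condition. If we require that a constant $h$ act only as a shift of the coupling, the factor is Larin's singlet constant evaluated at $a(x)$. We do not derive this condition from the anomalous Ward identity, but it can be tested.

Per flavour, the singlet and non-singlet constants differ by $a^2C_F(3/\epsilon+3/2)$ [12]. Applying $\partial_a/(-4C_F)$ gives

$$a\Big(-\frac{3}{2\epsilon}-\frac34\Big).$$

This is precisely the $O(a)$ term of the singlet counterterm that [2] obtained by imposing that identity.

## 7. Conclusions

Given the standard UV and IR structure of QCD, four-dimensional projectors yield the correct finite remainders at every loop order, for any number of partons and external quark currents. For non-anomalous diagrams, the HV and anticommuting schemes are two values of one polynomial, and finiteness at integer points forces their remainders to agree.

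This continuation gives Larin's finite constants from UV poles of the same order, and it determines the non-singlet counterterm of the Higgs effective theory in closed form. The formulae reproduce the known three-loop axial constant and the counterterm found by direct calculation in [2].

For $b\bar b\to ZH$, we have given a complete all-order basis of the axial amplitude. A three-loop calculation needs a non-anticommuting $\gamma_5$ only in the anomalous diagrams and their counterterms, and can use four-dimensional projectors there. We have not evaluated that amplitude. Chiral vertices of bosons that propagate inside loops are outside the scope of our proofs.
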